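# Amenability of Fell bundles by sums of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel proved that the full and reduced cross sectional algebras of a Fell bundle over a discrete group coincide when the bundle has the approximation property. We give a short proof, whose ingredients are one algebraic identity and the closedness of the positive cone of a C\*-algebra. It uses neither Fell's absorption principle nor the uniform boundedness of the approximating net. We also reduce Exel's application to the Cuntz–Krieger bundle to an exact formula of Fejér type.

## 1. Introduction

A Fell bundle $\mathcal B$ over a discrete group $\Gamma$ may be described as a family $(B_t)_{t\in\Gamma}$ of closed subspaces of a C\*-algebra, with $B_tB_s\subseteq B_{ts}$ and $B_t^*=B_{t^{-1}}$. Its finitely supported sections form a \*-algebra with two natural completions, $C^*(\mathcal B)$ and $C^*_r(\mathcal B)$. The bundle is called *amenable* when the regular representation $\Lambda\colon C^*(\mathcal B)\to C^*_r(\mathcal B)$ is injective. The main theorem of Exel's paper [**6**, 4.6] says that a certain approximation property forces this to happen, and our purpose is to give a simpler proof of it.

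The original argument builds bounded completely positive maps from $C^*_r(\mathcal B)$ back to $C^*(\mathcal B)$. For this, $C^*_r(\mathcal B)$ is first identified with an algebra of operators on $H\otimes l_2(\Gamma)$, where $H$ carries a faithful representation of $C^*(\mathcal B)$. The identification is a form of Fell's absorption principle, and in [**6**] it rests on the theory of faithful conditional expectations and graded algebras developed there. The proofs in Exel's book [**8**, Chapter 20] and in the work of Exel and Ng on locally compact groups [**9**, 2.d and 3.9 of which we use nothing] also go through absorption. Bédos and Conti [**3**] work with completely positive maps on the bundle, and their approximation property is equivalent to Exel's by a theorem of Buss and Ferraro [**5**]. In each of these approaches, and in the familiar argument for amenable groups [**4**, Section 2.6], one approximates the identity of the full algebra by a bounded net of maps.

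We shall compare the *order relations* of the two completions instead. A finitely supported section which is positive in $C^*_r(\mathcal B)$ turns out to be a limit, in $C^*(\mathcal B)$, of sums of squares, and the equality of the norms follows at once. No operator has to be shown to be bounded, and no tensor product, auxiliary representation, conditional expectation or approximate unit appears. The complete proof consists of (2.1), (3.2) and (3.3).

Comparing the two orders is an old idea for groups. Refining a criterion of Godement, Valette [**11**, Theorem 1] showed, in the discrete case, that a group is amenable precisely when its finitely supported positive definite functions are positive in the full group C\*-algebra. Ours is a bundle version of one direction of that result. The averages we use are Exel's, and the matrices $(x_{sr^{-1}})$ behind them belong to Abadie's algebra of kernels [**1**]. What we add is the observation that positivity of these averages, which is a matter of expanding a square, is enough to prove the whole theorem.

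In the last section we treat the principal application in [**6**], which concerns partial representations of free groups. There we keep Exel's net, but evaluate his sums exactly, so that no estimates are needed.

## 2. Cross sectional algebras

Fix a Fell bundle $\mathcal B=(B_t)_{t\in\Gamma}$ over a discrete group with unit $e$. The bundle need not be unital, separable or saturated, and it may equally well be given by the abstract axioms of [**10**, VIII.16.2].

Let $C_c(\mathcal B)=\bigoplus_tB_t$ be the \*-algebra of finitely supported sections. We write its elements as $x=\sum_t x_t$, with $x_t\in B_t$. The *full* algebra $C^*(\mathcal B)$ is the enveloping C\*-algebra of the completion of $C_c(\mathcal B)$ in the norm $\sum_t\|x_t\|$. Its norm is denoted by $\|x\|$. Thus $C_c(\mathcal B)$ has dense image in $C^*(\mathcal B)$, and $\|x\|\le\sum_t\|x_t\|$.

The Hilbert $B_e$-module $l_2(\mathcal B)$ is the completion of $C_c(\mathcal B)$ for the inner product $\langle\xi,\eta\rangle=\sum_t\xi_t^*\eta_t$, and its norm is written $\|\xi\|_2$. The *regular representation* acts on it by left multiplication, $\Lambda(x)\xi=x\xi$. The *reduced* algebra $C^*_r(\mathcal B)$ is the closure of $\Lambda(C_c(\mathcal B))$, and $\Lambda$ extends to a \*-homomorphism of $C^*(\mathcal B)$ onto it.

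Beyond these definitions we need just one standard inequality.

**2.1. Proposition.** *For $x\in C_c(\mathcal B)$ and $t\in\Gamma$ one has $\|x_t\|\le\|\Lambda(x)\|$.*

*Proof.* Let $\xi=(x_t)^*\in B_{t^{-1}}$, so that $\|\xi\|_2=\|x_t\|$ and $(x\xi)_e=x_t(x_t)^*$. Then
$$\|x_t\|^2=\|(x\xi)_e\|\le\|x\xi\|_2\le\|\Lambda(x)\|\,\|x_t\|.\qquad\square$$

In particular we may regard $C_c(\mathcal B)$ as a subalgebra of $C^*(\mathcal B)$.

## 3. The approximation property and amenability

We begin by recalling Exel's condition [**6**, 4.4].

**3.1. Definition.** The bundle $\mathcal B$ has the *approximation property* if there is a net of functions $a_i\colon\Gamma\to B_e$ such that

(i) $\ \sup_i\big\|\sum_{r}a_i(r)^*a_i(r)\big\|<\infty$,

(ii) $\ \lim_i\sum_{r}a_i(tr)^*\,b\,a_i(r)=b$, for every $t\in\Gamma$ and $b\in B_t$.

The $a_i$ need not be finitely supported, and the series over $r\in\Gamma$ are understood to converge unconditionally in norm. (By the Cauchy–Schwarz inequality, convergence of the series in (i) implies that of the series in (ii).)

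The following lemma carries positivity from the reduced algebra to the full one.

**3.2. Lemma.** *Let $a\colon\Gamma\to B_e$ be any function and let $F\subseteq\Gamma$ be finite. If $x\in C_c(\mathcal B)$ and $\Lambda(x)\ge0$, then*
$$T(x):=\sum_{r,s\in F}a(s)^*\,x_{sr^{-1}}\,a(r)$$
*is positive in $C^*(\mathcal B)$.*

*Proof.* For $y\in C_c(\mathcal B)$ we have $(y^*y)_{sr^{-1}}=\sum_{g\in\Gamma}(y_{gs^{-1}})^*\,y_{gr^{-1}}$. Hence
$$T(y^*y)=\sum_{g\in\Gamma}\Big(\sum_{s\in F}y_{gs^{-1}}\,a(s)\Big)^{\!*}\Big(\sum_{r\in F}y_{gr^{-1}}\,a(r)\Big),$$
which is a finite sum of squares, and so is positive in $C^*(\mathcal B)$.

Now choose $y^{(n)}\in C_c(\mathcal B)$ with $\Lambda(y^{(n)})\to\Lambda(x)^{1/2}$, and put $x^{(n)}=y^{(n)*}y^{(n)}$. Then $\Lambda(x^{(n)})\to\Lambda(x)$, so (2.1) gives $x^{(n)}_t\to x_t$ for each $t$. Since $T$ involves only finitely many coefficients, $T(x)$ is the limit in $C^*(\mathcal B)$ of the positive elements $T(x^{(n)})$. $\square$

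We are ready for Exel's theorem.

**3.3. Theorem.** *Every Fell bundle with the approximation property is amenable. In fact, the existence of a net satisfying (3.1.ii) suffices.*

*Proof.* Let $x\in C_c(\mathcal B)$ be such that $\Lambda(x)\ge0$. Apply (3.2) to $a_i$ and substitute $s=tr$, to get
$$\sum_{t}\ \sum_{r\in F\cap t^{-1}F}a_i(tr)^*\,x_t\,a_i(r)\ \ge\ 0\qquad\text{in }C^*(\mathcal B).$$
Here $t$ runs over the finite support of $x$. Let $F$ increase to $\Gamma$, and then take the limit in $i$. By (3.1.ii) the left hand side tends to $\sum_tx_t=x$. Therefore $x\ge0$ in $C^*(\mathcal B)$.

Given $y\in C_c(\mathcal B)$, put $h=y^*y$ and $c=\|\Lambda(h)\|$. The element $x=ch-h^2$ lies in $C_c(\mathcal B)$ and satisfies $\Lambda(x)\ge0$. So $h^2\le ch$ in $C^*(\mathcal B)$, whence $\|h\|^2\le c\|h\|$, and
$$\|y\|^2=\|h\|\le c=\|\Lambda(y)\|^2 .$$
Thus $\Lambda$ is isometric on the dense subalgebra $C_c(\mathcal B)$, and hence on $C^*(\mathcal B)$. $\square$

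The positive cone is weakly closed, so the limit over $i$ in (3.1.ii) could have been taken in the weak topology. For bounded nets that variant is known to be equivalent to the approximation property [**2**].

Since the regular representation entered only through (2.1), the same proof gives the uniqueness of topologically graded algebras (compare [**6**, 4.2]).

**3.4. Corollary.** *Let $\mathcal B$ have the approximation property, and let $A$ be a C\*-algebra containing $C_c(\mathcal B)$ as a dense \*-subalgebra. If $x\mapsto x_e$ is bounded for the norm of $A$, then the canonical map $C^*(\mathcal B)\to A$ is an isomorphism.*

*Proof.* The inclusion in $A$ is isometric on $B_e$, and hence on every fiber. If $K$ is a bound for $x\mapsto x_e$, then
$$\|x_t\|^2=\|(x\,(x_t)^*)_e\|\le K\,\|x\|_A\,\|x_t\|.$$
Using this in place of (2.1), the proofs of (3.2) and (3.3) apply with $A$ in place of $C^*_r(\mathcal B)$. $\square$

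## 4. Free groups and the Cuntz–Krieger bundle

A *partial representation* of $\Gamma$ on a Hilbert space $H$ is a map $\sigma\colon\Gamma\to\mathcal L(H)$ with
$$\sigma(e)=1,\qquad\sigma(t^{-1})=\sigma(t)^*,\qquad\sigma(t)\sigma(r)\sigma(r^{-1})=\sigma(tr)\sigma(r^{-1}).$$
Put $p(t)=\sigma(t)\sigma(t)^*$. Taking adjoints in the last axiom gives $p(u)\sigma(t)=\sigma(u)\sigma(u^{-1}t)$, and the choice $u=tr$ yields
$$p(tr)\sigma(t)=\sigma(t)p(r).$$
With $r=e$, this shows that $\sigma(t)$ is a partial isometry, so that $p(t)$ is a projection. These projections commute, because
$$p(t)p(r)=\sigma(t)\,p(t^{-1}r)\,\sigma(t^{-1})=p(r)p(t).$$

Let $B_t$ be the closed linear span of the products $p(r_1)\cdots p(r_k)\sigma(t)$. The relations above, which include $\sigma(t)\sigma(r)=p(t)\sigma(tr)$, show that the $B_t$ form a Fell bundle $\mathcal B^\sigma$, and that
$$p(tr)\,b=b\,p(r),\qquad b\in B_t,\ r\in\Gamma.\tag{$*$}$$

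From now on $\Gamma$ is the free group $\mathbf F_n$ on generators $g_1,\dots,g_n$, with word length $|\cdot|$. One calls $\sigma$ *semi-saturated* if $\sigma(tr)=\sigma(t)\sigma(r)$ whenever $|tr|=|t|+|r|$. A word is *positive* if it involves no inverses of generators, the empty word being allowed. We denote by $W_m$ the set of positive words of length less than $m$.

The next result is [**6**, 6.6]. Up to indexing, the net in its proof is the one used there, and the substitution $r=\beta\gamma$ also occurs in [**6**] and [**7**].

**4.1. Theorem.** *Let $\sigma$ be a semi-saturated partial representation of $\mathbf F_n$ with $\sum_jp(g_j)=1$. Then $\mathcal B^\sigma$ has the approximation property, and is therefore amenable.*

*Proof.* For a positive word $\beta$ we have
$$\sum_jp(\beta g_j)=\sigma(\beta)\Big(\sum_jp(g_j)\Big)\sigma(\beta)^*=p(\beta).$$
By induction, the sum of $p(\beta\gamma)$ over the positive words $\gamma$ of any given length is $p(\beta)$. Hence
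$$\sum_{\gamma\in W_m}p(\beta\gamma)=m\,p(\beta).\tag{$**$}$$
For $m\ge1$, define $a_m(r)=m^{-1/2}p(r)$ if $r\in W_m$, and $a_m(r)=0$ otherwise. Taking $\beta=e$ in $(**)$ gives $\sum_ra_m(r)^*a_m(r)=1$, which proves (3.1.i).

The projections $p(g_j)$ add up to $1$, so they are mutually orthogonal, and $\sigma(g_j)^*\sigma(g_l)=0$ for $j\ne l$. By semi-saturation, $B_t=\{0\}$ whenever the reduced word $t$ contains a subword $g_j^{-1}g_l$. In checking (3.1.ii) we may thus assume that $t=\alpha\beta^{-1}$ in reduced form, with $\alpha$ and $\beta$ positive. Then $\sigma(t)=\sigma(\alpha)\sigma(\beta)^*$, so $b\,p(\beta)=b$ for all $b\in B_t$.

For positive $r$, the word $tr$ is positive exactly when $\beta^{-1}$ cancels completely. This means that $r=\beta\gamma$ with $\gamma$ positive, and then $tr=\alpha\gamma$. So, if $m>d:=\max(|\alpha|,|\beta|)$, both $r$ and $tr$ lie in $W_m$ exactly when $r\in\beta W_{m-d}$. By $(*)$ and $(**)$, every $b\in B_t$ satisfies
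$$\sum_ra_m(tr)^*\,b\,a_m(r)=\frac1m\sum_{\gamma\in W_{m-d}}b\,p(\beta\gamma)=\Big(1-\frac dm\Big)\,b .$$
This tends to $b$ as $m\to\infty$, proving (3.1.ii). Amenability follows from (3.3). $\square$

The Cuntz–Krieger bundle is constructed in [**6**, Section 5] as $\mathcal B^\sigma$, for the semi-saturated partial representation that sends $g_j$ to the generator $S_j$ of the universal Cuntz–Krieger algebra $\mathcal O_A$. One of the defining relations of that algebra is $\sum_jS_jS_j^*=1$, so we recover [**6**, 6.7] as a special case of (4.1).

**4.2. Corollary.** *The Cuntz–Krieger bundle has the approximation property and is amenable, whether or not the matrix $A$ satisfies condition (I).*

## References

[1] F. Abadie, "Enveloping actions and Takai duality for partial actions", *J. Funct. Anal.* **197** (2003), 14–67.

[2] F. Abadie, A. Buss and D. Ferraro, "Amenability and approximation properties for partial actions and Fell bundles", arXiv:1907.03803.

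[3] E. Bédos and R. Conti, "Positive definiteness and Fell bundles over discrete groups", cited here through the account in [5].

[4] N. P. Brown and N. Ozawa, "C\*-algebras and finite-dimensional approximations", Graduate Studies in Mathematics vol. 88, Amer. Math. Soc., 2008.

[5] A. Buss and D. Ferraro, "Characterizations of amenability for noncommutative dynamical systems and Fell bundles", arXiv:2510.15581.

[6] R. Exel, "Amenability for Fell bundles", *J. reine angew. Math.* **492** (1997), 41–73. Numbering follows arXiv:funct-an/9604009.

[7] R. Exel, "Partial representations and amenable Fell bundles over free groups", *Pacific J. Math.* **192** (2000), 39–63.

[8] R. Exel, "Partial dynamical systems, Fell bundles and applications", Mathematical Surveys and Monographs vol. 224, Amer. Math. Soc., 2017.

[9] R. Exel and C.-K. Ng, "Approximation property of C\*-algebraic bundles", *Math. Proc. Cambridge Philos. Soc.* **132** (2002), 509–522. The references in the text are to the last theorem of Section 2 and to Theorem 3.9.

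[10] J. M. G. Fell and R. S. Doran, "Representations of \*-algebras, locally compact groups, and Banach \*-algebraic bundles", Pure and Applied Mathematics vols. 125 and 126, Academic Press, 1988.

[11] A. Valette, "On Godement's characterisation of amenability", *Bull. Austral. Math. Soc.* **57** (1998), 153–158.

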